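\documentclass{amsart}
\usepackage{amssymb}

\title[Bounded treewidth dualities]{Bounded treewidth dualities and regular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BC}{\mathbf C}
\newcommand{\BD}{\mathbf D}
\newcommand{\BF}{\mathbf F}
\newcommand{\BM}{\mathbf M}
\newcommand{\BP}{\mathbf P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
\noindent We determine which families of structures of bounded treewidth are obstruction sets of a finite structure, a problem left open by Erd\H{o}s, Tardif and Tardos. The criterion is that the upward closure of the family within the same treewidth is regular, and that forbidden loops can be unfolded along oriented graphs whose cycles change direction many times. We also find the largest possible size of the dual in terms of the Myhill--Nerode index of the closure. As a consequence, the existence of a dual is decidable from a monadic second-order description of the closure. It is undecidable from such a description of the family itself.
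\end{abstract}

\maketitle

\section{Introduction}
Let $\CO$ be a family of finite relational structures, and call a structure {\em free} if no member of $\CO$ maps homomorphically to it. A finite structure $\BD$ is a {\em dual} of $\CO$, and $(\CO,\BD)$ is a {\em duality}, when the free structures are exactly those that map to $\BD$. Thus $\CO$ has a dual when forbidding its members defines a constraint satisfaction problem over a finite domain.

Which families have duals? Ne\v{s}et\v{r}il and Tardif~\cite{nt} showed that a finite family has one precisely when it can be replaced by a finite family of trees. Erd\H{o}s, Tardif and Tardos~\cite{ett} proved that a family of caterpillars has a dual if and only if its upward closure among caterpillars is described by a regular language. They named trees and bounded treewidth as the open cases, and settled trees and forests with P\'alv\"olgyi in~\cite{eptt}.

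Once cycles are allowed, regularity is not enough: neither a single triangle nor the family of all directed cycles has a dual. Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hn} introduced a notion of regularity for arbitrary connected structures, and obtained from it universal structures that are $\omega$-categorical but in general have no finite retract. For problems given by finitely many forbidden vertex-coloured patterns, those with a finite template were characterized in~\cite{ms,kn}; see~\cite{gp} for patterns with coloured hyperedges. That framework does not include families such as the directed cycles. The {\em targets} of bounded treewidth dualities are known by the work of Barto and Kozik~\cite{bk}.

In this paper we solve the problem for obstruction sets of bounded treewidth. Let the members of $\CO$ have treewidth at most $k$, where $k\ge2$, and let $\CO^+$ consist of the structures of treewidth at most $k$ that are not free. Call $\CO$ {\em unfoldable} if the following holds.
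\begin{quote}
Whenever a structure $X$ with two roots is not free after its roots are identified, there are oriented graphs $G$, all of whose cycles change direction as often as we like, such that substituting $X$ for the arcs of $G$ gives a structure that is not free.
\end{quote}
Families of forests are always unfoldable. Our results are as follows.
\begin{itemize}
\item A family $\CO$ of non-trivial connected structures has a dual if and only if $\CO^+$ is regular and $\CO$ is unfoldable. Without connectivity, the same conditions characterize the existence of a finite set of duals (Theorem~\ref{main}).
\item If $\CO\neq\emptyset$ has a dual and $\CO^+$ has $N$ Myhill--Nerode classes of structures with two roots, then the core of the dual has at most $3^{(N-2)/3}$ vertices. We find the exact maximum for every $N\ge4$ (Theorem~\ref{size}).
\item The existence of a dual is decidable from a monadic second-order definition of $\CO^+$, but not from one of $\CO$ (Theorems~\ref{decide} and~\ref{undecide}).
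\end{itemize}
As in~\cite{ett,eptt}, regularity is required only inside the class from which the obstructions are drawn. This is the main difficulty, because identifying vertices can increase treewidth.

Section~\ref{prelim} sets up the notation. The characterization is proved in Section~\ref{obstructions}, the size of duals is treated in Section~\ref{duals}, and decidability in Section~\ref{datalog}.

\section{Preliminaries}\label{prelim}

\smallskip\noindent{\em Structures and treewidth.}
We fix a finite relational type $\sigma$ and an integer $k\ge2$. Structures have non-empty vertex sets, and are finite unless stated otherwise. The tuples in their relations are called {\em hyperedges}, and $\BA\to\BB$ means that a homomorphism exists. A {\em core} is a structure whose endomorphisms are all automorphisms. A {\em $k$-decomposition} of $\BA$ is a tree whose nodes carry {\em bags} of at most $k+1$ vertices, such that every hyperedge lies in a bag and the bags containing any given vertex form a non-empty subtree. Let $\CT_k$ be the class of structures that have one, that is, of treewidth at most $k$.

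Throughout, $\CO\subseteq\CT_k$, and $\CO^+$ is the family of members of $\CT_k$ that are not free. A {\em dual set} of $\CO$ is a finite set $\mathcal D$ of structures such that a structure is free if and only if it maps to a member of $\mathcal D$.

\smallskip\noindent{\em Patterns and regular families.}
For $0\le j\le k+1$, a {\em $j$-pattern} is a structure with a tuple of $j$ {\em roots}, not necessarily distinct, that lie in one bag of some $k$-decomposition. Homomorphisms of rooted structures must preserve the roots. For $j$-patterns $Y$ and $W$, we obtain $Y\oplus W$ from their disjoint union by identifying corresponding roots. This is a pattern, since identifying vertices of a common bag preserves a $k$-decomposition.

A family $\mathcal U\subseteq\CT_k$ defines an equivalence on $j$-patterns: $Y$ and $Z$ are equivalent if $Y\oplus W\in\mathcal U\Leftrightarrow Z\oplus W\in\mathcal U$ for all $j$-patterns $W$. The family is {\em regular} if there are finitely many classes for each $j$. This is the Myhill--Nerode form of recognizability by a tree automaton (see~\cite{courcelle}). The {\em index} of $\mathcal U$ is the number of classes of $2$-patterns.

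We will use the equivalence defined by $\CO^+$. It comes from a preorder: write $Z\le Y$ if for every $W$,
$$Y\oplus W\in\CO^+\ \Rightarrow\ Z\oplus W\in\CO^+.$$
Thus smaller patterns are more restrictive, and $Y\to Z$ implies $Z\le Y$.

\begin{lemma}\label{subst}
Let $U$ be a pattern, with a $k$-decomposition in which one bag contains the roots and some bag contains the $j$-tuple $\bar y$. For a $j$-pattern $Y$, let $U[Y]$ be the pattern obtained from $U$ by attaching $Y$ along $\bar y$. Then $Z\le Y$ implies $U[Z]\le U[Y]$.
\end{lemma}
\begin{proof}
Apart from its roots, $U[Y]\oplus W$ equals $Y\oplus W'$, where $W'$ is the pattern $U\oplus W$ re-rooted at $\bar y$. The same holds for $Z$.
\end{proof}

In particular, forgetting, permuting and repeating roots are monotone operations. So are the following two. If $Y_1$ and $Y_2$ have at most $k+2$ roots in total, $Y_1\diamond Y_2$ is obtained by identifying their last roots and removing these two entries from the list of roots. For $2$-patterns, the product $YZ$ is obtained by identifying the second root of $Y$ with the first root of $Z$ and keeping the other two. We write $Y^-$ for $Y$ with its two roots exchanged. The product and $Y\mapsto Y^-$ are therefore well defined on classes.

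\smallskip\noindent{\em Profiles.}
Let $\bar u$ be a tuple of at most $k+1$ vertices of a possibly infinite structure $\BA$. Its {\em profile} $\pr(\BA,\bar u)$ is the set of patterns $Y$ such that $Z\le Y$ for some pattern $Z\to(\BA,\bar u)$. Profiles can only grow under homomorphisms. Moreover, $\BA$ is free if and only if all members of the profile $\pr(\BA,\emptyset)$ of the empty tuple are free.

The following notation is used in two inductions. Given a pattern $Y$ with at most $k$ roots, choose a $k$-decomposition with non-empty bags in which adjacent bags are distinct, and hang it from a {\em top} node whose bag contains the roots. Let $B_t$ be the bag at the node $t$, and let $S_t$ be its intersection with the parent bag. At the top, $S_t$ is the set of roots. Thus $|S_t|\le k$ for all $t$. Let $Y_t$ be the substructure induced by the bags at or below $t$, rooted at $S_t$. It arises from the induced substructure $Y|B_t$ by attaching $Y_c$ for each child $c$ of $t$. Hence Lemma~\ref{subst} gives the following gluing rule.
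\begin{quote}
(G) If $h:Y|B_t\to\BA$ is a homomorphism and $Y_c\in\pr(\BA,h(S_c))$ for each child $c$ of $t$, then $Y_t\in\pr(\BA,h(S_t))$.
\end{quote}

Suppose that $\CO^+$ has finite index. The patterns that map to $(\BA,a,b)$ are closed under $\oplus$, so one of them, say $R$, lies below all the others. We denote its class by $\rho(a,b)$; it determines $\pr(\BA,a,b)$. Any $1$-pattern can be given an isolated second root, so forgetting the second root of $R$ gives a least element of $\pr(\BA,a)$. Repeating the remaining root gives a representative of $\eps_a=\rho(a,a)$. Consequently $\rho=\rho(a,b)$ determines the profiles of $a$ and $b$, and
\begin{equation}\label{unit}
\eps_a\rho=\rho=\rho\eps_b,\qquad \eps_a^-=\eps_a\le\rho\rho^-,\qquad\eps_b\le\rho^-\rho.
\end{equation}
The first two equalities hold because the representatives just described are homomorphically equivalent. The inequalities are cases of
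\begin{equation}\label{triangle}
\rho(a,c)\le\rho(a,b)\rho(b,c),
\end{equation}
which is immediate from the definition.

\smallskip\noindent{\em Gadgets and zigzag girth.}
A {\em gadget} is a structure $X=(\BA,a,b)$ with two distinct roots; its treewidth is not restricted. Identifying the roots gives $X^\circ$. For an oriented graph $G$, the structure $G*X$ is obtained by replacing each arc $e=(u,v)$ with a copy $X_e$ of $\BA$ in which $a=u$ and $b=v$. The other vertices of $X_e$ are its {\em inner} vertices.

A {\em run} of a walk or cycle in $G$ is a maximal segment whose arcs are all traversed forwards or all backwards. The {\em zigzag girth} of $G$ is the least number of runs in a cycle; it is infinite if $G$ is a forest. In these terms, $\CO$ is {\em unfoldable} if for every gadget $X$ with $X^\circ$ not free and every integer $g$, there is an oriented graph $G$ of zigzag girth greater than $g$ with $G*X$ not free.

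\begin{theorem}[Cohen, Havet, Lochet, Nisse~\cite{chln}]\label{zigzag}
For all $g$ and $c$, there is an oriented graph with zigzag girth greater than $g$ and chromatic number greater than $c$.
\end{theorem}

\section{Obstruction sets}\label{obstructions}

We will show that in a large free structure, two vertices can be identified without creating an obstruction. The first step is to compute profiles across a cut vertex without leaving $\CT_k$.

\begin{lemma}\label{cut}
Let $\BC$ be the union of structures $\BC_1$ and $\BC_2$ whose only common vertex is $s$, and suppose that $\pr(\BC_1,s)=\pr(\BC_2,s)$. Let $\bar u_i$ be a possibly empty tuple in $\BC_i$, with $|\bar u_1|+|\bar u_2|\le k$.
\begin{itemize}
\item[(a)] $Y\in\pr(\BC,\bar u_1\bar u_2)$ if and only if $Y_1\diamond Y_2\le Y$ for some $Y_i\in\pr(\BC_i,\bar u_is)$, $i=1,2$.
\item[(b)] $\pr(\BC,\bar u_i)=\pr(\BC_i,\bar u_i)$. In particular, if $\BC_1$ is free, then so is $\BC$.
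\end{itemize}
\end{lemma}
\begin{proof}
Since $s$ has the same profile on both sides, we have
\begin{equation}\label{pendant}
Y_1\in\pr(\BC_1,\bar u_1s),\ Y_2\in\pr(\BC_2,s)\quad\Rightarrow\quad Y_1\diamond Y_2\in\pr(\BC_1,\bar u_1).
\end{equation}
So (b) follows from (a) by taking one tuple empty. The ``if'' part of (a) follows from the monotonicity of $\diamond$. For the converse, it suffices to treat a pattern $Y$ with a homomorphism $h$ to $(\BC,\bar u_1\bar u_2)$.

For $S\subseteq V(Y)$, let $S^0$ be the part of $S$ mapped to $s$, and let $S^i$ be the part mapped to $V(\BC_i)\setminus\{s\}$. By induction from the leaves of the decomposition, we construct patterns
$$Z_t^i\to(\BC_i,h(S_t^i)s),\qquad i=1,2,$$
such that $Z_t\le Y_t$. Here $Z_t$ is obtained by identifying the last roots of $Z_t^1$ and $Z_t^2$ to a vertex $z_t$. Its roots are indexed by $S_t$, and those indexed by $S_t^0$ are placed at $z_t$. It is a pattern because $|S_t|\le k$.

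Suppose first that $|B_t^1|\le k$ and $|B_t^2|\le k$. In $Y_t$, replace $Y_c$ by $Z_c$ for every child $c$. This gives a pattern $Y'\le Y_t$. Add a vertex $z_t$, and identify with it all the $z_c$ and all vertices of $B_t^0$. The resulting structure $Z_t$ is the union of two parts that meet only in $z_t$. The part $Z_t^i$ consists of $B_t^i\cup\{z_t\}$, the hyperedges of $Y|B_t$ that $h$ maps to hyperedges of $\BC_i$, and the patterns $Z_c^i$. It maps to $\BC_i$ as required, and it is a pattern because $B_t^i\cup\{z_t\}$ is small enough to be a bag. As $Y'\to Z_t$, we get $Z_t\le Y_t$.

Otherwise we may assume that $B_t=B_t^1$. Then $S_c=S_c^1$ for every child $c$, so $Y_c\in\pr(\BC_1,h(S_c))$ by the induction hypothesis and~(\ref{pendant}). By (G), some pattern below $Y_t$ maps to $(\BC_1,h(S_t))$. We add an isolated last root to it to obtain $Z_t^1$, and let $Z_t^2$ be a single vertex.

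At the top node, $Z_t$ has the form $Y_1\diamond Y_2$ required in (a), once the roots of $Z_t^i$ are listed according to $\bar u_is$.
\end{proof}

Call a gadget $X=(\BA,a,b)$ {\em mixing} if $\pr(\BA,a)=\pr(\BA,b)$ and there is an $L\ge2$ such that the profile of the pair of ends of $p*X$ is the same for all oriented paths $p$ with at least $L$ runs.

The next lemma is modelled on a theorem of Ne\v{s}et\v{r}il and Zhu~\cite{nz}, by which a graph of bounded treewidth that maps to a graph of large girth also maps to a long odd cycle. Related statements for finite targets appear in~\cite{ad,cz}. Here no finite target is available, so the argument has to be carried out on profiles.

\begin{lemma}\label{sparse}
If a gadget $X$ is free and mixing, then $G*X$ is free whenever the zigzag girth of $G$ is large enough. Hence if $\CO$ is unfoldable, then $X^\circ$ is free.
\end{lemma}
\begin{proof}
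Put $d=4kL$, and let $G$ have zigzag girth greater than $(k+1)d$. After adding bridges, we may assume that $G$ is connected and has an arc. Let $\tilde G$ be its universal cover, a possibly infinite oriented tree, and put $\BM=\tilde G*X$. The covering map and the deck transformations extend to $\BM$.

Let $T$ be a finite oriented tree with at least one arc. Adding one pendant arc at a time and using Lemma~\ref{cut}(b), we see that $T*X$ is free, and that every vertex of $T$ has the same profile in $T*X$ as the roots have in $X$. For the same reason, enlarging $T$ does not change the profile of any tuple of length at most $k$. Since patterns are finite, $\BM$ is free, and for $T\subseteq\tilde G$ such a tuple has the same profile in $T*X$ as in $\BM$.

\smallskip\noindent{\em Faithful lifts.}
The {\em anchor} of an inner vertex of $X_e$ is the tail of $e$, and a vertex of $G$ or $\tilde G$ is its own anchor. A lift to $\BM$ of a vertex of $G*X$ is determined by a lift of its anchor. Let $\bar u$ be a tuple of at most $k+1$ vertices of $G*X$. A lift $\bar w$ of $\bar u$ is {\em faithful} if the following holds for all $i,j$: every walk in $G$ with at most $d$ runs from the anchor of $u_i$ to that of $u_j$ lifts to a walk from the anchor of $w_i$ to that of $w_j$.

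Faithful lifts exist. Join two indices when there is such a walk between them, take a spanning forest of this graph on the indices, and lift the anchors along one chosen walk for each edge of the forest. Any further walk with at most $d$ runs between anchors forms, with at most $k$ chosen walks, a closed walk with at most $(k+1)d$ runs. Cancelling backtracking steps does not increase the number of runs, and a non-trivial closed walk without backtracking contains a cycle. So this closed walk cancels completely, and its lift is closed, as required.

Subtuples of a faithful lift are faithful. Also, a faithful lift preserves every hyperedge formed by entries of $\bar u$. Indeed, such a hyperedge belongs to some $X_e$, and the anchors of its vertices are ends of $e$, so these vertices are all lifted into the same copy of $X_e$.

\smallskip\noindent{\em Comparing lifts.}
We claim that if $|\bar u|\le k$, if $\bar v$ is any lift of $\bar u$, and if $\bar w$ is a faithful one, then
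\begin{equation}\label{dominate}
\pr(\BM,\bar v)\subseteq\pr(\BM,\bar w).
\end{equation}
We may assume that $\bar u$ is non-empty. Choose arcs $e_i$ of $\tilde G$ with $v_i\in X_{e_i}$, and let $T$ be the least subtree containing them. Mark the ends of the $e_i$ and the vertices of degree at least $3$ in $T$. All leaves are ends of the $e_i$, so at most $4k$ vertices are marked. They divide $T$ into fewer than $4k$ paths. Call such a path {\em long} if it has at least $L$ runs, and delete the arcs and interior vertices of the long paths. No $e_i$ is deleted, and every path in a remaining component has at most $d$ runs.

If a component $K$ contains some $e_i$, let $\gamma_K$ be the deck transformation taking $v_i$ to $w_i$. Since $\bar w$ is faithful, $\gamma_K(v_j)=w_j$ for every $e_j$ in $K$. For the other components, let $\gamma_K$ be the identity. For each long path, with ends $s\in K$ and $s'\in K'$ say, choose a walk in $\tilde G$ from $\gamma_K(s)$ to $\gamma_{K'}(s')$. Going back and forth along an arc ensures that this walk has at least $L$ runs. Replace the long path by a new path oriented like the walk. We obtain a tree $T'$ with
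$$(T'*X,\bar v)\to(\BM,\bar w).$$

It remains to check that replacing one long path $p$ by another does not change the profile of $\bar v$. Let $T_1\ni s$ and $T_2\ni s'$ be the two trees that $p$ joins. Each contains some $e_i$, so $\bar v$ splits into non-empty tuples $\bar v_1$ and $\bar v_2$. In particular $1+|\bar v_2|\le k$. We can thus apply Lemma~\ref{cut}(a), first at $s'$ to the tuple $s\bar v_2$ in $(p\cup T_2)*X$, and then at $s$ to $\bar v$. This shows that the profile of $\bar v$ is determined by
$$\pr(T_1*X,\bar v_1s),\qquad\pr(p*X,s,s'),\qquad\pr(T_2*X,\bar v_2s').$$
As $X$ is mixing, the middle profile is the same for all long $p$. This proves~(\ref{dominate}).

\smallskip\noindent{\em Conclusion.}
Suppose that $h:\BF\to G*X$ with $\BF\in\CO$, and regard $\BF$ as a $0$-pattern. We show by induction from the leaves that $\BF_t\in\pr(\BM,\bar w)$ for every faithful lift $\bar w$ of $h(S_t)$. A faithful lift of $h(B_t)$ is a homomorphism $\tilde h:\BF|B_t\to\BM$, and it is faithful on $S_c$ for each child $c$. The induction hypothesis and (G) give $\BF_t\in\pr(\BM,\tilde h(S_t))$, and~(\ref{dominate}) completes the step. At the top we obtain $\BF\in\pr(\BM,\emptyset)$, which is impossible because $\BM$ is free.
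\end{proof}

\begin{lemma}\label{mixing}
Suppose that $\CO^+$ has finite index $N$. Let $X=(\BA,a,b)$ be a gadget whose roots have the same profile, and put $\rho=\rho(a,b)$. If $\rho\le\rho\rho$ and $\rho\le\rho\rho^-$, then $X$ is mixing. In particular, $X$ is mixing if $\eps_a\le\rho$.
\end{lemma}
\begin{proof}
Put $\eps=\eps_a=\eps_b$. The last assertion follows from the previous one, since $\rho=\rho\eps$ and $\eps^-=\eps$.

An oriented path $p$ spells a word in $\rho$ and $\rho^-$. By repeated use of Lemma~\ref{cut}, the value of this word is the least class in the profile of the ends of $p*X$. By~(\ref{unit}), the powers of $\rho\rho^-$ form a non-decreasing sequence, so from the $N$th on they all equal some class $\theta=\theta\theta=\theta^-$. We have $\rho\le\theta$, and hence $\rho^-\le\theta$. Thus every non-empty word has value at most $\theta$.

Now take a word with more than $2N$ runs. Since $\rho\le\rho\rho$ and $\rho^-\le\rho^-\rho^-$, shortening every run to one letter does not increase its value. The resulting alternating word has value $\theta$, $\theta\rho$, $\rho^-\theta$ or $\rho^-\theta\rho$. But
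$$\theta\rho=\theta\theta\rho\ge\theta\rho^-\rho\ge\theta\eps=\theta,$$
and exchanging the roots gives $\rho^-\theta\ge\theta$. So all words with more than $2N$ runs have value $\theta$.
\end{proof}

\begin{theorem}\label{main}
Let $k\ge2$ and $\CO\subseteq\CT_k$. The following are equivalent.
\begin{itemize}
\item[(i)] $\CO$ has a dual set.
\item[(ii)] $\CO^+$ is regular and $\CO$ is unfoldable.
\item[(iii)] $\CO^+$ has finite index and $\CO$ is unfoldable.
\end{itemize}
The family $\CO$ has a dual if and only if these conditions hold and the class of free structures is non-empty and closed under disjoint unions. The last requirement is automatic when each member of $\CO$ is connected and has a hyperedge.
\end{theorem}
\begin{proof}
Let $\mathcal D$ be a dual set. For a pattern $Y$, let $Y(\BD)$ be the set of tuples $\bar u$ with $Y\to(\BD,\bar u)$. Then $Y\oplus W$ is free if and only if $Y(\BD)\cap W(\BD)\ne\emptyset$ for some $\BD\in\mathcal D$. So the sets $Y(\BD)$ determine the class of $Y$, and $\CO^+$ is regular. If $X^\circ$ is not free, then any homomorphism from $G*X$ to a member of $\mathcal D$ colours $G$ properly. Hence $G*X$ is not free when $G$ has large chromatic number, and $\CO$ is unfoldable by Theorem~\ref{zigzag}. Thus (i) implies (ii), which clearly implies (iii).

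Assume (iii), and let $N$ be the index. By Ramsey's theorem, there is an $n$ such that every $N$-colouring of the edges of $K_n$ has a monochromatic triangle. Let $\BA$ be free with at least $n$ vertices. Order its vertices, and colour each pair $a<b$ by $\rho(a,b)$. We find $a<b<c$ with
$$\rho(a,b)=\rho(b,c)=\rho(a,c)=\rho.$$
The first equality shows that $a$ and $b$ have the same profile. By~(\ref{triangle}),
$$\rho=\rho(a,c)\le\rho\rho\qquad\mbox{and}\qquad\rho=\rho(a,b)\le\rho(a,c)\rho(c,b)=\rho\rho^-.$$
Lemmas~\ref{mixing} and~\ref{sparse} show that identifying $a$ and $b$ leaves $\BA$ free. By repetition, every free structure maps to a free structure with fewer than $n$ vertices. Up to isomorphism, these form a dual set.

Finally, the structures that map to a given $\BD$ form a non-empty class closed under disjoint unions. Conversely, if the free structures form such a class, then the disjoint union of the members of a dual set is a dual.
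\end{proof}

To see that a family of forests is unfoldable, let $p$ be the two-way infinite directed path, and consider the natural surjection $p*X\to X^\circ$. Every hyperedge of $X^\circ$ can be lifted with one of its entries at a prescribed preimage. So a forest that maps to $X^\circ$ lifts, one hyperedge at a time, to a finite part of $p*X$. For a regular family of caterpillars or trees, non-freeness is expressed by a monadic Datalog program that simulates the automaton, so $\CO^+$ is regular (see Section~\ref{datalog}). Theorem~\ref{main} thus contains the existence theorems for their duals in~\cite{ett,eptt}.

Neither condition in (ii) can be omitted, even for digraphs of treewidth $2$.
\begin{itemize}
\item Let $\CO$ consist of the directed cycles. Then $\CO^+$ is monadic second-order definable, hence regular. There is no dual, because all directed paths are free. If $X^\circ$ has a directed cycle, then so does $G*X$ for every directed cycle $G$. So zigzag girth cannot be replaced by ordinary girth.
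\item Let $\CO$ consist of the oriented cycles with unequal numbers of forward and backward arcs. Again there is no dual, for the same reason. A digraph is free if and only if it maps to every directed cycle, so the colouring argument above shows that $\CO$ is unfoldable.
\end{itemize}

\section{The size of duals}\label{duals}

The proof of Theorem~\ref{main} bounds the dual in terms of a Ramsey number. We now obtain the exact bound, by showing that patterns detect the orbits of the core dual. We use Barto's theorem that $(2,3)$-minimality solves every problem of bounded width, in the following form. It incorporates the fact that primitive positive definitions preserve bounded width~\cite{lz}. A structure has {\em bounded treewidth duality} if it is the dual of some family of bounded treewidth.

\begin{theorem}[Barto~\cite{barto}]\label{collapse}
Let $\BD$ be a core with bounded treewidth duality, and let $V$ be a finite set. For each $S\subseteq V$ with $1\le|S|\le k+1$, let $H_S\subseteq V(\BD)^S$ be a non-empty relation with a primitive positive definition in $\BD$. Suppose that $H_S$ projects onto $H_{S'}$ whenever $S'\subseteq S$ and $1\le|S'|\le2$. Then some map $V\to V(\BD)$ restricts to an element of $H_S$ for every $S$.
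\end{theorem}

A relation on $\BD$ is {\em definable} if it equals $Y(\BD)$ for a pattern $Y$. Definable relations are invariant under automorphisms, and closed under intersections and projections. Binary ones are also closed under composition and converse, which we write as $QQ'$ and $Q^-$. If $B$ is a definable set and $Q$ a definable binary relation, then the set $BQ$ of out-neighbours of $B$ is definable.

\begin{lemma}\label{target}
A core $\BD$ is the dual of a subfamily of $\CT_k$ if and only if it has bounded treewidth duality and each of its relations of arity $r>k+1$ equals $V(\BD)^r$.
\end{lemma}
\begin{proof}
Suppose that $\BD$ is such a dual and that $R$ has arity $r>k+1$. Replace each vertex of $\BD$ by $r|V(\BD)|$ copies. On the copies, let $R$ consist of all tuples with distinct entries, and pull back the other relations from $\BD$. In a member of $\CT_k$, every $R$-hyperedge has a repeated entry. So a member of $\CT_k$ that maps to the new structure has no $R$-hyperedge, and maps to $\BD$. The new structure is therefore free, and has a homomorphism to $\BD$. Each vertex $x$ has $r$ copies with a common image $f(x)$. The map $f$ preserves the other relations and sends every $r$-tuple into $R(\BD)$. It is thus an endomorphism, hence bijective, and $R(\BD)=V(\BD)^r$.

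Conversely, assume the two conditions, and suppose that every member of $\CT_k$ that maps to $\BA$ also maps to $\BD$. For a set $S$ of at most $k+1$ vertices of $\BA$, let $H_S$ be the least of the relations $Y(\BD)$ with $Y\to(\BA,S)$. It is non-empty. Forgetting roots and adding isolated roots shows that $H_S$ projects onto $H_{S'}$ for $S'\subseteq S$. The map given by Theorem~\ref{collapse} is then a homomorphism from $\BA$ to $\BD$.
\end{proof}

\begin{theorem}\label{orbits}
If a core $\BD$ is a dual of $\CO\subseteq\CT_k$, then every orbit of $\Aut(\BD)$ on ordered pairs is definable.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, $\CO$ is unfoldable and $\CO^+$ has finite index. Note that $Z(\BD)\subseteq Y(\BD)$ implies $Z\le Y$. For a tuple $\bar a$ of length at most $k+1$, let $[\bar a]$ be the least definable relation containing it. A pattern defining $[\bar a]$ is a least element of $\pr(\BD,\bar a)$. As in the previous proof, $[\bar a]$ projects onto $[\bar a']$ for each subtuple $\bar a'$.

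\smallskip\noindent{\em Amalgams.}
Let $(\BA,x,y)$ and $(\BA',x',y')$ be free. Suppose that $x,x'$ have equal profiles, that $y,y'$ have equal profiles, and that $\rho'=\rho(x',y')\le\rho=\rho(x,y)$. We claim that identifying $x$ with $x'$ and $y$ with $y'$ gives a free structure. By Lemma~\ref{cut}, the first identification gives a free structure in which $y$ and $y'$ still have equal profiles, and
$$\rho(y,y')=\rho^-\rho'\ge(\rho')^-\rho'\ge\eps_{y'}=\eps_y.$$
If $y$ and $y'$ are still distinct, Lemmas~\ref{mixing} and~\ref{sparse} let us identify them.

A free amalgam maps to $\BD$, and this map is an automorphism on any copy of $\BD$ used in the amalgam. We take $(\BD,b,c)$ as the first structure, and either a pattern or $(\BD,b',c')$ as the second. This yields two facts.
\begin{itemize}
\item[(A)] If a definable $Q\subseteq[b,c]$ has projections $[b]$ and $[c]$, then $(b,c)\in Q$, and so $Q=[b,c]$.
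\item[(B)] If $[b,c]=[b',c']$, then $(b,c)$ and $(b',c')$ lie in the same orbit.
\end{itemize}

\noindent{\em Minimality of $[a]$.}
We show that no $[a]$ has a non-empty proper definable subset, using a propagation technique of Barto and Kozik~\cite{bk}. Suppose otherwise, and form a digraph on the pairs $(a,B)$ where $B$ is such a subset of $[a]$. Put an arc from $(a,B)$ to $(b,B[a,b])$ whenever $B[a,b]\ne[b]$. We have $[a,c]\subseteq[a,b][b,c]$, and $[a,a]$ is the diagonal of $[a]$. Hence $B[a,b]\subseteq B'$ whenever $(b,B')$ is reachable from $(a,B)$.

Take a strong component that no arc leaves, and let $C$ be the set of vertices of $\BD$ that occur in it. By the last observation, each $a\in C$ occurs with a unique set $B_a$. Put $B_b=[b]$ for $b\notin C$. For $a\in C$ we then have
\begin{equation}\label{propagate}
B_a[a,b]\subseteq B_b\quad(b\in C),\qquad B_a[a,b]=[b]\quad(b\notin C).
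\end{equation}
For $S\subseteq V(\BD)$ with $1\le|S|\le k+1$, put $H_S=[S]\cap\prod_{b\in S}B_b$. If $a\in S\cap C$, then by~(\ref{propagate}), $H_S$ consists of all tuples of $[S]$ whose $a$-entry lies in $B_a$.

We check that $H_S$ projects onto $H_{S'}$ for $S'=\{b,c\}\subseteq S$, where possibly $b=c$. If $S$ misses $C$ or $S'$ meets $C$, then any extension to $[S]$ of an element of $H_{S'}$ lies in $H_S$. In the remaining case, the projection of $H_S$ to $(b,c)$ is a definable subset of $[b,c]$, and by~(\ref{propagate}) its projections are $[b]$ and $[c]$. By (A) it equals $[b,c]$, as required. In particular, every $H_S$ is non-empty.

Theorem~\ref{collapse} now gives a map $f$ with $f(a)\in B_a$ for all $a$. It preserves the relations of arity at most $k+1$ because $H_S\subseteq[S]$, and the others by Lemma~\ref{target}. So $f$ is an automorphism, and $a\in B_a$ by invariance. For $a\in C$, this contradicts the definition of $[a]$.

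\smallskip\noindent{\em Conclusion.}
Let $(b',c')\in[b,c]$. The relation $[b',c']\subseteq[b,c]$ has non-empty definable projections, which must be $[b]$ and $[c]$. By (A) and (B), $(b',c')$ is in the orbit of $(b,c)$. Hence $[b,c]$ is that orbit.
\end{proof}

Let $\mu(n)$ be the largest product of positive integers with sum $n$, and let $\mu(0)=1$. Then $\mu(n)\le3^{n/3}$, with equality when $3$ divides $n$.

\begin{theorem}\label{size}
Let a core $\BD$ be a dual of a non-empty family $\CO\subseteq\CT_k$, and let $N$ be the index of $\CO^+$. Then
$$|V(\BD)|\le\mu(N-2)\le3^{(N-2)/3}.$$
For all $k\ge2$ and $N\ge4$, the value $\mu(N-2)$ is attained in a type consisting of binary relations.
\end{theorem}
\begin{proof}
If two $2$-patterns define different relations, then some orbit of pairs meets only one of these relations. By Theorem~\ref{orbits} the patterns are inequivalent. So $N$ is the number of definable binary relations. One of them is empty, since $\CO\ne\emptyset$.

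Let $P$ be an orbit of vertices. It is definable, and so are its diagonal and $P\times P$. Take a maximal chain $\alpha_0\subset\dots\subset\alpha_\ell$ of definable equivalences on $P$. By transitivity, all $\alpha_i$-classes contain the same number $m_i\ge2$ of $\alpha_{i-1}$-classes. Thus $|P|=m_1\cdots m_\ell$.

Fix $i$, and put $\alpha=\alpha_{i-1}$ and $\beta=\alpha_i$. Let $E\subseteq\beta\setminus\alpha$ be an orbit of pairs, and let $Q=\alpha E\alpha$. This is a definable vertex-transitive digraph on $P$ contained in $\beta\setminus\alpha$. In particular it has no loop, and all its in- and out-degrees are equal. We claim that the out-neighbours of a vertex form a single $\alpha$-class. (The argument amounts to a special case of the loop lemma of~\cite{bkn}.)

If not, then $QQ^-$ and $Q^-Q$ both properly contain $\alpha$. Their transitive closures are definable equivalences, and so equal $\beta$. Let $B$ be a non-empty subset of a $\beta$-class. Counting arcs gives $|BQ|\ge|B|$, and equality forces $BQQ^-=B$, that is, $B$ is the whole class. The same holds for $Q^-$. Hence every product of at least $|P|$ factors $Q$ or $Q^-$ equals $\beta$. Let $X$ be a pattern defining $Q$. It is free, its roots are distinct, and each root alone defines $P$. For every long enough oriented path $p$, the structure $p*X$ is a pattern defining $\beta$. So $X$ is mixing, and $X^\circ\to\BD$ by Lemma~\ref{sparse}. This gives a loop in $Q$, a contradiction.

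By the claim, $\alpha_i\setminus\alpha_{i-1}$ contains at least $m_i-1$ orbits of pairs, all definable and without loops. Together with the $\ell+1$ equivalences, they give at least $1+n_P$ non-empty definable subsets of $P\times P$, where $n_P=m_1+\dots+m_\ell$. If $P$ is the only orbit, then $N\ge n_P+2$ and we are done. If there are $t\ge2$ orbits, then the products $P\times P'$ of distinct orbits are definable too. Hence $N\ge1+\sum_P(1+n_P)+t(t-1)$, and
$$|V(\BD)|\le t\prod_P|P|\le\mu\Big(t+\sum_Pn_P\Big)\le\mu(N-2).$$

For sharpness, choose $m_1,\dots,m_\ell\ge2$ with sum $N-2$ and product $\mu(N-2)$. Let $\BD$ have vertex set $\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_\ell}$ and relations
$$E_i=\{(x,y): x_j=y_j\mbox{ for all }j<i,\mbox{ and }y_i=x_i+1\},\qquad 1\le i\le\ell.$$
Any two distinct vertices are related by a power $E_i^c$ with $0<c<m_i$, and these powers have no loops. So endomorphisms are injective, and $\BD$ is a core. Consider the majority operation that sends $(x,y,z)$ to $y$ if $y=z$, and to $x$ otherwise. Applied in each coordinate, it preserves every $E_i$. Hence $\BD$ has bounded treewidth duality~\cite{fv}, and by Lemma~\ref{target} it is the dual of some $\CO\subseteq\CT_k$. This family is non-empty because $\BD$ has no loops.

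A homomorphism to $\BD$ solves a separate system of difference equations in each coordinate. So a non-empty definable binary relation is a product over the coordinates, each factor being full or the graph of a translation. Suppose that the $i$th factor contains $(u,v)$ with $u\ne v$, and let $j>i$. Adding $1$ to $x_j$ for just those $x$ with $x_i=u$ is an automorphism, so the $j$th factor is full. Thus at most $m_i$ of these relations first differ from equality in the $i$th factor. Counting the diagonal and the empty relation, the index is at most $2+\sum m_i=N$. By the upper bound it equals $N$, since $\mu(n)<\mu(N-2)$ for $n<N-2$.
\end{proof}

By Lemma~\ref{target}, both theorems apply to any core with bounded treewidth duality if we take $k=\max(2,r-1)$, where $r$ is the largest arity. For digraphs, then, the obstructions of treewidth $2$ already control the size of the dual.

\section{Datalog programs and decidability}\label{datalog}

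By an {\em MSO sentence} we mean a monadic second-order sentence that may quantify over sets of vertices and sets of hyperedges. We use two results of Courcelle~\cite{courcelle}. First, the members of $\CT_k$ that satisfy such a sentence form a regular family, and a bound on its index is computable. Second, it is decidable whether a sentence holds throughout $\CT_k$.

\begin{theorem}\label{decide}
There is an algorithm that, given $\sigma$, $k$ and an MSO sentence defining $\CO^+$ within $\CT_k$, decides whether $\CO$ has a dual and constructs one if it exists.
\end{theorem}
\begin{proof}
Let $\phi$ be the sentence, and compute a bound $N$ on the index. For each core $\BD$ with at most $3^{N/3}$ vertices, perform two tests.
\begin{itemize}
\item Is $\BD$ the dual of some subfamily of $\CT_k$? This can be decided by Lemma~\ref{target}, since bounded treewidth duality is decidable~\cite{bk,barto}.
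\item Do the members of $\CT_k$ satisfy $\phi$ exactly when they do not map to $\BD$? This can be decided because mapping to $\BD$ is an MSO property.
\end{itemize}
If $\BD$ passes both, then it is a dual of $\CO^+$, and hence of $\CO$. Conversely, if $\CO$ has a dual, then its core passes both tests. That core is on our list by Theorem~\ref{size}, or has one vertex if $\CO$ is empty.
\end{proof}

A Datalog program with at most $k+1$ variables per rule reaches its goal on $\BA$ precisely when one of its expansions maps to $\BA$, and these expansions lie in $\CT_k$ (see~\cite{fv}). Given the program together with an equivalent MSO sentence, we can therefore decide whether it defines the complement of a finite-domain constraint satisfaction problem. For monadic programs this also follows from~\cite{ms}. Theorem~\ref{decide} applies as well to unions of conjunctive two-way regular path queries, which can express, for instance, the existence of a directed cycle.

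Every regular family of caterpillars or trees has a dual, whether or not it is upward closed~\cite{ett,eptt}. From treewidth $2$ on, the passage to $\CO^+$ in Theorems~\ref{main} and~\ref{decide} cannot be avoided.

\begin{theorem}\label{undecide}
There is a regular unfoldable family of connected structures of treewidth at most $2$ that has no dual. Moreover, it is undecidable whether a family $\CO\subseteq\CT_2$ given by an MSO sentence has a dual, even when $\CO$ is unfoldable.
\end{theorem}
\begin{proof}
Take a linear context-free grammar with rules of the forms $U\to xU'$, $U\to U'x$ and $U\to x$. Let $\mathcal L$ be the set of words of length at least $2$ that it generates. We use one binary relation for each letter, and two unary relations. Let $\BP_w$ be the directed path spelling $w$, with its first and last vertices marked by the respective unary relations.

A derivation of $w\in\mathcal L$ determines nested intervals of $\BP_w$ of lengths $|w|,|w|-1,\dots,2$. For each of them, add a {\em rung}: a new directed path of length at least $2$, with arbitrary labels, from the first vertex of the interval to the last. Let $\CO$ consist of all structures so obtained. Their underlying graphs are subdivisions of outerplanar graphs, so $\CO\subseteq\CT_2$. An MSO sentence for $\CO$ can be computed from the grammar. It guesses $\BP_w$ and labels the rungs by nonterminals. It then checks that the rungs are nested, that the outermost spans $\BP_w$ and carries the start symbol, that consecutive rungs follow a rule, and that the innermost spans two letters derivable from its label.

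Every member of $\CO$ contains some $\BP_w$ with $w\in\mathcal L$. Conversely, for $w\in\mathcal L$, a member whose rungs copy their intervals maps to $\BP_w$. So $\CO$ has the same free structures as the family of trees $\{\BP_w:w\in\mathcal L\}$, and is unfoldable.

If $\mathcal L$ is regular, a dual exists by~\cite{ett}. Suppose conversely that $\BD$ is a dual. Since $\BP_v\to\BP_w$ only for $v=w$, we have $\BP_w\to\BD$ if and only if $w\notin\mathcal L$. Thus $\BD$, with its two unary relations as initial and terminal states, is an automaton for the complement of $\mathcal L$. So $\CO$ has a dual if and only if $\mathcal L$ is regular.

The language $\{x^ny^n:n\ge1\}$ gives the first assertion. The second holds because regularity of linear context-free languages is undecidable~\cite{greibach,bb}.
\end{proof}

\end{document}
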